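\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Front location with fractional diffusion]
{Sharp front location and symmetrization in Fisher-KPP equations with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the front of the Fisher-KPP equation when the diffusion is given by a L\'evy semigroup with power decaying kernel. Under the hypotheses with which Cabr\'e and Roquejoffre found the exponential rate of propagation, we show that the solution is equivalent, uniformly in space, to the flow of the reaction ODE applied to an explicit tail. For the fractional Laplacian, and under an optimal decay assumption on the datum, the level sets converge in Hausdorff distance to spheres with a fixed center. This is known to fail for the standard Laplacian. For smooth nonlinearities we also determine the radius up to $o(1)$, in every dimension and for every order of diffusion.
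\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, the nonlinearity $f$ is such that
\begin{equation}\label{nonl}
f\in C^1([0,1])\text{ is concave},\quad f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,
\end{equation}
and $u$ is the mild solution of
\begin{equation}\label{N}
\left\{\begin{array}{rcll}
u_t+Au&=&f(u)&\quad\text{in }(0,+\infty)\times\R^n,\\
u(0,\cdot)&=&u_0&\quad\text{in }\R^n,
\end{array}\right.
\end{equation}
with $u_0$ measurable, $0\le u_0\le1$, and $u_0\not\equiv0$. The main example is $A=(-\Delta)^\alpha$ with $\alpha\in(0,1)$. Our aim is to find the position of the level sets
$$
\Sigma_\lambda(t)=\{x\in\R^n:\ u(t,x)=\lambda\},\qquad\lambda\in(0,1),
$$
with an error that tends to zero as $t\to+\infty$.

For $A=-\Delta$, $f(u)=u(1-u)$, and compactly supported data, this has been achieved. After the works \cite{AW,Br,Ga}, it was shown in \cite{RRR} that on $\Sigma_\lambda(t)$
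$$
|x|=2t-\tfrac{n+2}{2}\ln t+s_\lambda(x/|x|)+o(1).
$$
The level sets stay at bounded distance from spheres, as was known from a theorem of Jones \cite{Jo}. In general they do not converge to spheres \cite{Ro}.

We work with the operators considered by Cabr\'e and Roquejoffre \cite{CR}. Let $\alpha\in(0,1)$ and
$$
N=n+2\alpha .
$$
Then $-A$ is the generator of $T_tg=p(t,\cdot)*g$, where $p$ is continuous in $(0,\infty)\times\R^n$ and, for some $B>1$,
\begin{gather}
\int_{\R^n}p(t,x)\,dx=1,\qquad p(t,\cdot)*p(s,\cdot)=p(t+s,\cdot),\label{P1}\\
\frac{B^{-1}t}{t^{N/(2\alpha)}+|x|^N}\le p(t,x)\le\frac{Bt}{t^{N/(2\alpha)}+|x|^N}.\label{P2}
\end{gather}
The normalization $f'(0)=1$ costs nothing. If $f'(0)=k>0$, pass to $u(t/k,k^{-1/(2\alpha)}x)$; this preserves \eqref{P1}-\eqref{P2}, and it preserves the fractional Laplacian. The main result of \cite{CR} reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{CR}}]\label{thCR}
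Assume \eqref{nonl}, \eqref{P1}, \eqref{P2}, and $u_0\le C|x|^{-N}$. Then, as $t\to+\infty$,
\begin{enumerate}
\item[a)] $u\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ if $\sigma>1/N$;
\item[b)] $u\to1$ uniformly in $\{|x|\le e^{\sigma t}\}$ if $\sigma<1/N$.
\end{enumerate}
\end{theorem}

Under further assumptions more is known. For the fractional Laplacian and a logistic reaction, $\Sigma_\lambda(t)$ lies between two constant multiples of $e^{t/N}$; see \cite[Theorem 1.6]{CR} and \cite{CCR}. Hu has recently obtained such bounds for convolution operators on the line \cite{Hu1} and on lattices \cite{Hu2}. See \cite{MM,BGHP} for singular limits, and \cite{RSZ} for a probabilistic treatment of front-like data in $\R$. The sharpest result that we know of is due to Roquejoffre and Tarfulea \cite{RT}. For $A=(-\Delta)^\alpha$, smooth $f$, and exponentially decaying data, they prove that for some constants $c_\lambda,\delta>0$,
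\begin{equation}\label{RT}
|x|=c_\lambda e^{t/N}\big(1+O(e^{-\delta t})\big)\quad\text{on }\Sigma_\lambda(t).
\end{equation}
The error in \eqref{RT} may grow exponentially. They leave open the optimal class of data, and also whether a theorem of Jones type holds or is prevented by growing lower order terms. (Such a theorem is asserted in \cite[Remark 1.7]{CR}, but the reflection argument behind it is disputed in \cite{RT}.)

Our first result has exactly the hypotheses of Theorem~\ref{thCR}. Let $S_t(a)$ be the solution of $\phi'=f(\phi)$ with $\phi(0)=a\in(0,1)$, and put $S_t(a)=1$ for $a\ge1$. Let $J$ be the density of the L\'evy measure of the semigroup. It satisfies $B^{-1}\le|x|^NJ\le B$, and it may be merely measurable. We write $\jx=(2+|x|^2)^{1/2}$ and
$$
m(t)=\int_{\R^n}u(t,x)\,dx,\qquad M=\int_0^\infty e^{-t}m(t)\,dt,\qquad q=|x|^N(u_0+MJ).
$$

\begin{theorem}\label{thA}
Assume \eqref{nonl}, \eqref{P1}, \eqref{P2}, and $u_0\le C|x|^{-N}$. Then $0<M<\infty$ and
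$$
\lim_{t\to+\infty}\ \sup_{x\in\R^n}\left|\frac{u(t,x)}{S_t\big(\jx^{-N}\,T_tq(x)\big)}-1\right|=0 .
$$
\end{theorem}

Note that $q$, and hence $T_tq$, lies between two positive constants.

\begin{corollary}\label{corA}
Under the same assumptions, for every $\lambda\in(0,1)$,
$$
|x|^N=(1+o(1))\,\frac{T_tq(x)}{S_{-t}(\lambda)}\quad\text{uniformly on }\Sigma_\lambda(t).
$$
In particular, $|x|$ is comparable to $e^{t/N}$ on $\Sigma_\lambda(t)$ if
\begin{equation}\label{dini}
\int_0^1\frac{s-f(s)}{s^2}\,ds<\infty,
\end{equation}
and $|x|=o(e^{t/N})$ otherwise.
\end{corollary}

Condition \eqref{dini} is the counterpart of the $L\log L$ condition for branching processes, and it does not follow from \eqref{nonl}. For instance, if $f(s)=s-as/\ln(1/s)$ near $0$, with $a>0$, the front is at distance of order $t^{-a/N}e^{t/N}$.

Our other two results concern $A=(-\Delta)^\alpha$. Set
\begin{equation}\label{kappa}
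\kappa_j=(-1)^{j+1}\,\frac{4^{(j+1)\alpha}\,\Gamma\big(\frac n2+(j+1)\alpha\big)}{\pi^{n/2}\,\Gamma\big(-(j+1)\alpha\big)},\qquad j\ge0,
\end{equation}
so that now $J=\kappa_0|x|^{-N}$. We will see that, whenever $u_0\le C|x|^{-N-1}$, the following quantities are well defined:
\begin{equation}\label{center}
m_1(t)=\lim_{\Lambda\to\infty}\int_{|x|<\Lambda}x\,u(t,x)\,dx,\qquad
x_*=\frac1M\int_0^\infty e^{-t}m_1(t)\,dt .
\end{equation}
The next theorem answers the symmetrization question of \cite{RT}, in a form that is false for the Laplacian. No extra regularity of $f$ is needed.

\begin{theorem}\label{thB}
Let $A=(-\Delta)^\alpha$, let $f$ satisfy \eqref{nonl}, and let $u_0=o(|x|^{-N-1})$ at infinity. Then for every $\lambda\in(0,1)$ there are radii $R_\lambda(t)$ such that the Hausdorff distance between $\Sigma_\lambda(t)$ and the sphere $\{|x-x_*|=R_\lambda(t)\}$ tends to $0$ as $t\to+\infty$.
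\end{theorem}

For smooth $f$ we can find the radius. This is the analogue of Bramson's expansion.

\begin{theorem}\label{thC}
Let $A=(-\Delta)^\alpha$, let $f\in C^\infty([0,1])$ satisfy \eqref{nonl}, and let $q_1:=|x|^{N+1}u_0$ be bounded. Let $K=\lfloor\frac1{2\alpha}\rfloor$ and $\lambda\in(0,1)$. Then there exist $\delta>0$ and polynomials $P_0,\dots,P_K$, with $\deg P_k\le k$, such that uniformly on $\Sigma_\lambda(t)$,
\begin{equation}\label{expansion}
|x-x_*|=\sum_{k=0}^KP_k(t)\,e^{(1-2\alpha k)t/N}+\frac{T_tq_1(x)}{NM\kappa_0}+O(e^{-\delta t}).
\end{equation}
Moreover,
$$
P_0^N=\frac{M\kappa_0}{\lambda}\exp\Big\{-\int_0^\lambda\Big(\frac1{f(s)}-\frac1s\Big)ds\Big\},
\quad\text{and}\quad P_1'=\frac{\kappa_1}{N\kappa_0}P_0^{1-2\alpha}\ \text{ if }\alpha\le\tfrac12 .
$$
\end{theorem}

The term with $q_1$ is $o(1)$ if $u_0=o(|x|^{-N-1})$. It is exponentially small if $u_0=O(|x|^{-N-1-\eta})$ with $\eta>0$. For such data there are three regimes.
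\begin{itemize}
\item If $\alpha>1/2$, there is no correction: $|x-x_*|=P_0e^{t/N}+o(1)$.
\item If $\alpha=1/2$, then $\kappa_1=0$ and the correction is a constant. When $n=1$ and $f(u)=u(1-u)$, the setting of \cite[Theorem 1.6]{CR}, we get
\begin{equation}\label{half}
|x-x_*|=\sqrt{\frac{M(1-\lambda)}{\pi\lambda}}\;e^{t/2}-\frac1{\sqrt{\lambda(1-\lambda)}}+o(1).
\end{equation}
\item If $\alpha<1/2$, then $\kappa_1<0$ and the front has a delay of exact order $te^{(1-2\alpha)t/N}$. Thus the growing terms suspected in \cite{RT} do exist, but they are all radial.
\end{itemize}

\begin{remark}
The decay assumption in Theorem~\ref{thB} is optimal. Let $n\ge2$ and $u_0=g(x/|x|)|x|^{-N-1}$ outside a ball, with $g\ge0$ continuous. Then $T_tq_1(x)=g(x/|x|)+o(1)$ in \eqref{expansion}. A bounded change of center modifies $|x-x_*|$ by a linear function of $x/|x|$, up to $o(1)$. Hence the level sets do not approach spheres, whatever their centers, unless $g$ is the restriction of an affine function.
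\end{remark}

\begin{remark}
Concavity is used only through the monotonicity of $f(s)/s$ and through \eqref{epseta} below. The results therefore also hold if concavity is replaced by the assumption that $f\in C^2$ and $f(s)/s$ is nonincreasing.
\end{remark}

We now describe the proofs. The first step is a two-sided bound, obtained by multiplying an ODE profile by a bounded function of time. Barriers of this kind appear in \cite{CCR,BGHP,Hu1}. Next, near a point at distance $R$ from the origin, we treat the jumps longer than $\sqrt R$ as a source term. This is an analytic form of the ``one large jump'' principle of \cite{Du,RSZ}. What remains is essentially the reaction ODE, as was first seen in \cite{RT} by means of gradient estimates. The source is felt only at bounded times, and its total effect is the constant $M$. For convolution operators in $\R$, this constant also arises in \cite{Hu1}, as the limit of the tail coefficients at fixed times.

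For Theorem~\ref{thB} we apply the same argument to the difference between $u$ and its composition with an isometry. This difference has zero mass, so its first moment plays the role of $m(t)$. For Theorem~\ref{thC} we build a radial approximate solution whose tail is matched with the moments in time of $e^{-t}m(t)$. The error is controlled by subtracting multipoles, in the spirit of the expansions for the heat equation in \cite{DZ}.

The paper is organized as follows. Section~2 contains the localization lemma and the two-sided bound. Theorem~\ref{thA} is proved in section~3, Theorem~\ref{thB} in section~4, and Theorem~\ref{thC} in section~5.

\section{The flow and the semigroup: localization and bounds}

We write $\beta=2\alpha$ and $\rho=\rho(t)=e^{t/N}$, and $G$ is the standard Gaussian density. The letters $C$ and $\delta$ denote large and small positive constants. They may depend on the data and on the parameter $L$ introduced below. We write $F_1\lesssim F_2$ if, for every $\theta>0$, we have $F_1\le C_\theta\,\rho(t)^\theta F_2$. Powers of $t$ are absorbed by this notation.

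\subsection{The ordinary differential equation}

Extend $f$ linearly for $s>1$. The function $\ell(s)=f(s)/s$ is nonincreasing, and $\ell(0)=1$. For $a<1$ we have $S_t(a)=a\exp\int_0^t\ell(S_s(a))\,ds$. Hence, for $t\ge0$,
\begin{equation}\label{sub}
S_t(a)\text{ is nondecreasing and }S_t(a)/a\text{ is nonincreasing in }a>0 .
\end{equation}
Also, $\min\{\eta,e^{\ell(\eta)t}a\}\le S_t(a)\le e^ta$ for every $\eta\in(0,1)$. Therefore
$$
w(t,x):=S_t(\jx^{-N})
$$
satisfies
\begin{equation}\label{wsize}
\min\{1,(\rho/\jx)^N\}\lesssim w\le\min\{1,(\rho/\jx)^N\}.
\end{equation}

Given $C_0>1$ and $\phi>0$ small, let $\omega(\phi)$ be the diameter of the set of values taken by $f'$ and $\ell$ on $[\phi/C_0,C_0\phi]$. By concavity,
$$
\omega(\phi)\le\ell(\phi/C_0)-f'(C_0\phi)=\big[\ell(\phi/C_0)-\ell(C_0\phi)\big]-C_0\phi\,\ell'(C_0\phi).
$$
Since $\ell$ is monotone and bounded, both terms are integrable at $0$ against $d\phi/\phi$. Thus
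\begin{equation}\label{epseta}
\eps(\eta):=\int_0^\eta\frac{\omega(\phi)}{f(\phi)}\,d\phi\longrightarrow0\quad\text{as }\eta\to0 .
\end{equation}
If $\phi'=f(\phi)$, then $\eps(\eta)$ bounds the integral of $\omega(\phi(t))$ over the times at which $\phi(t)\le\eta$.

\subsection{The semigroup and its generator}

By \eqref{P1}-\eqref{P2}, $p$ is the transition density of a L\'evy process $X$. We use two standard facts; see \cite[Corollary 8.9 and Theorem 31.5]{Sa}. First, the L\'evy measure is the vague limit of $p(t,x)\,dx/t$ in $\R^n\setminus\{0\}$ as $t\to0$. It therefore has a density $J$ with $B^{-1}\le|x|^NJ\le B$. Second, if $g\in C^2$ vanishes at infinity together with its derivatives, then $g$ is in the domain of $A$ and
$$
-Ag(x)=\mathcal Dg(x)+\int\big\{g(x-y)-g(x)+y\cdot\nabla g(x)\one_{|y|\le1}\big\}J(y)\,dy .
$$
Here $\mathcal D$ is a constant coefficient operator with terms of orders one and two.

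Consider $v_t+Av=c(t,x)v+h$, with $c$ and $h$ bounded. Its mild solution is nondecreasing in $v(0,\cdot)$ and in $h$. If these are nonnegative, it is also nondecreasing in $c$. To see this, add a constant to make $c\ge0$ and iterate Duhamel's formula. The comparison principle follows, and so does the bound
\begin{equation}\label{finite}
\big(u(t+\tau,\cdot)-S_\tau(a)\big)_\pm\le e^{C\tau}\,T_\tau\big(u(t,\cdot)-a\big)_\pm ,\qquad a\in(0,1).
\end{equation}

\begin{lemma}\label{mix}
Let $y\in\R^n$, $g\in L^1(\R^n)$, and $s>0$. Then, as $t\to+\infty$,
$$
p(t,\cdot-y)-p(t,\cdot),\qquad T_tg-\Big(\int g\Big)p(t,\cdot),\qquad p(t+s,\cdot)-p(t,\cdot)
$$
tend to $0$ in $L^1(\R^n)$.
\end{lemma}

\begin{proof}
By \eqref{P2}, $p(1,\cdot)=\eta G+(1-\eta)g_1$ for some $\eta\in(0,1)$ and some probability density $g_1$. Hence $p(k,\cdot)$ is the average, with binomial weights, of the densities $G^{*i}*g_1^{*(k-i)}$. Since $\|G^{*i}(\cdot-y)-G^{*i}\|_{L^1}\le|y|/\sqrt i$, the first norm tends to $0$ along the integers, and it is nonincreasing in $t$. Integrating against $g(y)\,dy$ gives the second limit. The third is the case $g=p(s,\cdot)$.
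\end{proof}

\subsection{Localization}

The following notation is used in the rest of the paper. Given $x_0\in\R^n$ with $R=|x_0|$ large, let
$$
\cB=\{|y-x_0|<R^{3/4}\},\quad\|g\|=\sup_\cB|g|,\quad J_R=J\one_{|y|>\sqrt R},\quad\phi(t)=w(t,x_0).
$$
Let $\tilde T_t$ be the convolution with the law of $X_t$ restricted to the event that no jump longer than $\sqrt R$ occurs in $[0,t]$. Put $\Pi_tg=\tilde T_t(\one_\cB g)(x_0)$. Clearly $|\Pi_tg|\le\|g\|$.

\begin{lemma}\label{loc}
Fix $L>1$, let $R$ be large, and let $0\le t_1\le t\le L\ln R$. Then
\begin{equation}\label{PiT}
|\Pi_tg-T_tg(x_0)|\le CR^{-\beta/3}\|g\|_{L^\infty(\R^n)} .
\end{equation}
Let $v_t+Av=cv+h$ in $[t_1,t]\times\R^n$, and let $\varphi\in C^1([t_1,t])$. Assume that $|c|,|\varphi'/\varphi|\le L$, that $|v|,|h|\le R^L$, and that $\varphi\ge R^{-L}$. Then:

{\rm a)} We have
\begin{align*}
\frac{v(t,x_0)}{\varphi(t)}={}&\frac{\Pi_{t-t_1}v(t_1)}{\varphi(t_1)}+O(R^{-3})\\
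&+\int_{t_1}^t\Pi_{t-s}\Big[\Big(c-\frac{\varphi'}{\varphi}\Big)v+h+J_R*v\Big](s)\,\frac{ds}{\varphi(s)} .
\end{align*}

{\rm b)} If $c\le\varphi'/\varphi+\tilde\omega(s)$ in $\cB$, where $0\le\tilde\omega\le L$ and $\int\tilde\omega\,ds\le L$, then
$$
\frac{|v(t,x_0)|}{\varphi(t)}\le C\frac{\|v(t_1)\|}{\varphi(t_1)}+C\int_{t_1}^t\frac{\|h(s)\|+\|J_R*v(s)\|}{\varphi(s)}\,ds+CR^{-3}.
$$
\end{lemma}

\begin{proof}
Let $X^R$ be the process with the long jumps removed. For $|k|\le R^{-1/2}$, the L\'evy-Khintchine formula gives
$$
\ln\mathbb E\,e^{k\cdot X^R_t}\le Ct|k|\Big(1+\int_{1<|y|\le\sqrt R}|y|J\,dy\Big)\le CtR^{-\delta}\le C .
$$
By Chebyshev's inequality in each coordinate,
\begin{equation}\label{tail}
\tilde T_t\one_{\R^n\setminus\cB}(x_0)\le C\exp(-R^{1/4}/\sqrt n).
\end{equation}
A long jump occurs before time $t$ with probability at most $CtR^{-\beta/2}$. Together with \eqref{tail}, this proves \eqref{PiT}.

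Conditioning on the last long jump gives $T_t=\tilde T_t+\int_0^t\tilde T_{t-s}\,J_R*T_s\,ds$. So, if $-\tilde A$ is the generator of $\tilde T_t$, we have $v_t+\tilde Av=cv+h+J_R*v$ in the mild sense. Write Duhamel's formula for $v/\varphi$. By \eqref{tail}, the complement of $\cB$ contributes $O(R^{-3})$, which proves a).

For b), replace $c$ by $\min\{c,\varphi'/\varphi+\tilde\omega\}$. This adds to $h$ a term that vanishes in $\cB$. The resulting evolution is positive and is dominated by the one with potential $\varphi'/\varphi+\tilde\omega$, which does not depend on $x$. We conclude by \eqref{tail} again.
\end{proof}

\subsection{Bounds on the solution}

\begin{lemma}\label{twosided}
Under the assumptions of Theorem~\ref{thA}, $u\le Cw$ for $t\ge0$ and $u\ge w/C$ for $t\ge1$. In particular $m(t)\le C\rho^n$, and $0<M<\infty$.
\end{lemma}

\begin{proof}
We claim that $|Aw|\le Ce^{-\delta t}w$. Write $w=\Phi(t+\Psi(x))$, where $\Phi(t)=S_t(1/2)$ and $\Psi=\Phi^{-1}(\jx^{-N})$. Since $(\Phi^{-1})'=1/f$, we have $|D^i\Psi|\le C\jx^{-i}$ for $i=1,2$. Hence $|\nabla w|+|D^2w|\le C\jx^{-1}f(w)$. If $\jx\le\rho^{1/2}$, then
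$$
w\ge S_{t/4}\big(S_{3t/4}(e^{-t/2})\big)\ge S_{t/4}(1/C)\ge1-Ce^{-\delta t},
$$
because $f'(1)<0$. Elsewhere we use $f(w)\le w$. Thus, for some $\delta_0>0$,
$$
|\nabla w|+|D^2w|\le C\Lambda^{-2}w\quad\text{in }\R^n,\qquad\text{where }\Lambda=e^{\delta_0t}.
$$
In particular $w(t,x-y)\le Cw(t,x)$ for $|y|\le\Lambda$. So $\mathcal D$ and the jumps with $|y|\le\Lambda$ contribute at most $C\Lambda^{-1}w$ to $|Aw|$.

By \eqref{sub}, $w(t,x-y)\le Cw(t,x)$ also when $|x-y|\ge|x|/2$. Since $\int w\le C\rho^n$, the jumps with $|y|>\Lambda$ contribute at most
$$
C\Lambda^{-\beta}w+C\min\{\Lambda^{-\beta},\rho^n|x|^{-N}\}\lesssim(\Lambda^{-\beta}+\rho^{-\beta})\,w,
$$
by \eqref{wsize}. The claim follows.

We have $f(\sigma w)\le\sigma f(w)$ for $\sigma\ge1$, and the opposite inequality for $\sigma\le1$. Hence $\sigma_0^{\pm1}\exp\{\pm C\int_0^te^{-\delta s}ds\}\,w$ are a supersolution and a subsolution for each $\sigma_0\ge1$. Finally, $u_0\le Cw(0,\cdot)$, and $u(1,\cdot)\ge T_1u_0\ge w(1,\cdot)/C$ by \eqref{P2}. The comparison principle ends the proof.
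\end{proof}

By the lemma and \eqref{sub}, we may fix $C_0$ so that $1/C_0\le q\le C_0$ and
\begin{equation}\label{uphi}
\begin{aligned}
u(t,z)&\le C_0\phi(t)&&\text{if }t\ge0,\ |z|\ge R/2,\\
u(t,z)&\ge\phi(t)/C_0&&\text{if }t\ge1,\ |z|\le2R .
\end{aligned}
\end{equation}

\section{General kernels and data with critical decay}

We first describe the solution where it is still small.

\begin{proposition}\label{ahead}
Under the assumptions of Theorem~\ref{thA}, for $\eta$ small,
$$
\limsup_{t\to+\infty}\ \sup_{\{x:\,w(t,x)\le\eta\}}\Big|\frac{u(t,x)}{w(t,x)}-T_tq(x)\Big|\le C\eps(\eta).
$$
\end{proposition}

\begin{proof}
Take $\eta$ so small that $\ell(\eta)>n/N$. Consider any sequence of points $(t,x_0)$ with $t\to\infty$ and $\phi(t)\le\eta$. Then $\phi(s)\ge e^{\ell(\eta)s}\jx[_0]^{-N}$ for $s\le t$, where $\jx[_0]$ stands for $\langle x_0\rangle$. Hence $R\to\infty$ and $t\le L\ln R$ for a fixed $L$. We apply Lemma~\ref{loc}~a) with $v=u$, $c=\ell(u)$, $h=0$, $\varphi=\phi$, and $t_1=0$. There are three terms.

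\emph{The initial datum.} Since $|y|^N\phi(0)\to1$ uniformly in $\cB$, \eqref{PiT} gives
$$
\Pi_tu_0/\phi(0)=T_t(|\cdot|^Nu_0)(x_0)+o(1).
$$

\emph{The potential.} By \eqref{uphi}, this term is at most $C\int_0^t\|\ell(u)-\ell(\phi)\|\,ds$. The integrand is $o(1)$ for $s\le1$, and at most $\omega(\phi(s))$ for $s\ge1$. The total is at most $C\eps(\eta)+o(1)$.

\emph{The long jumps.} By \eqref{uphi}, the part of $J_R*u(s)$ that comes from $\{|z|\ge R/2\}$ is at most $CR^{-\beta/2}\phi(s)$. Its contribution is $o(1)$. The other part is
$$
I(s,y)=\int_{|z|<R/2}J(y-z)u(s,z)\,dz,
$$
and it satisfies
$$
\|I(s)\|/\phi(s)\le CR^{-N}m(s)/\phi(s)\le Ce^{-(\ell(\eta)-n/N)s}.
$$
Let $j=|x|^NJ\in L^\infty(\R^n)$ and fix $s$. Then $R^N\phi(s)\to e^s$. Since $u(s)\in L^1$, we also have $R^NI(s,y)=(j*u(s))(y)+o(1)$ uniformly in $y\in\cB$. By \eqref{PiT} and Lemma~\ref{mix},
$$
\frac{\Pi_{t-s}I(s)}{\phi(s)}=e^{-s}\,T_{t-s}\big(j*u(s)\big)(x_0)+o(1)=e^{-s}m(s)\,T_tj(x_0)+o(1).
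$$
By dominated convergence, the long jumps contribute $M\,T_tj(x_0)+o(1)$.

Since $q=|x|^Nu_0+Mj$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $V(t,x)=S_t(\jx^{-N}T_tq(x))$. For $a\in[1/C_0,C_0]$ and $\phi(t)\le\eta$, \eqref{sub} gives
$$
\Big|\ln\frac{S_t(a\phi(0))}{a\phi(t)}\Big|\le\int_0^t\big|\ell(S_s(a\phi(0)))-\ell(\phi(s))\big|\,ds\le\eps(\eta).
$$
Together with Proposition~\ref{ahead}, this shows that
\begin{equation}\label{uV}
\limsup_{t\to+\infty}\ \sup_{\{w\le\eta\}}|u/V-1|\le C\eps(\eta).
\end{equation}
It suffices to prove that $u/V\to1$ along each sequence $(t_i,x_i)$ such that $t_i\to\infty$ and $w(t_i,x_i)$ has a limit $\lambda_1\in[0,1]$. If $\lambda_1=0$, this follows from \eqref{uV}.

Let $0<\lambda_1<1$. Given $\eta$ small, choose $\tau$ with $S_{-\tau}(\lambda_1)=\eta/2$. Along a subsequence, $V(t_i-\tau,x_i)\to a>0$. By Lemma~\ref{mix} and \eqref{sub}, we have $V(t_i-\tau,x_i+y)\to a$ for each $y$, and $V(t_i,x_i)\to S_\tau(a)$. By \eqref{uV},
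$$
\limsup_i|u(t_i-\tau,x_i+y)/a-1|\le C\eps(\eta)\quad\text{for each }y .
$$
By \eqref{finite} and Fatou's lemma, the limit points of $u(t_i,x_i)$ lie between $S_\tau\big((1\mp C\eps(\eta))a\big)$. By \eqref{sub}, they lie between $(1\mp C\eps(\eta))S_\tau(a)$. Here $C$ does not depend on $\tau$, so we conclude by letting $\eta\to0$.

Finally, let $\lambda_1=1$. Multiplying a small initial value of the ODE by a bounded factor amounts to a bounded shift in time. Hence $V(t_i,x_i)\to1$, and $w(t_i-\tau,x_i+y)\to1$ for all fixed $\tau$ and $y$. Lemma~\ref{twosided} and \eqref{finite} give $\liminf u(t_i,x_i)\ge S_\tau(1/C)$. We conclude by letting $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
On $\Sigma_\lambda(t)$ we have $V=\lambda(1+o(1))=S_{o(1)}(\lambda)$. Hence
$$
\jx^{-N}T_tq(x)=S_{o(1)}(S_{-t}(\lambda))=(1+o(1))S_{-t}(\lambda).
$$
The last assertion follows from the identity
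$$
\ln\frac{e^tS_{-t}(\lambda)}{\lambda}=\int_{S_{-t}(\lambda)}^\lambda\Big(\frac1{f(s)}-\frac1s\Big)ds ,
$$
whose integrand is comparable to $(s-f(s))/s^2$ near $0$.
\end{proof}

\section{Convergence to spheres when $A=(-\Delta)^\alpha$}

From now on $A=(-\Delta)^\alpha$ and $u_0\le C|x|^{-N-1}$. Let $\cI x=Ox+y_0$ be an isometry with $|y_0|\le1$, and set
$$
v(t,x)=u(t,x)-u(t,\cI x).
$$
All the estimates below are uniform in $\cI$. We have $|v|\le Cw$, $\int v(t,x)\,dx=0$, and $v_t+Av=cv$, where $c$ is the mean value of $f'$ between $u(t,x)$ and $u(t,\cI x)$. For $R$ large,
\begin{equation}\label{pot}
c\le\phi'/\phi+\tilde\omega(s)\ \text{ in }\cB,\qquad\text{with }0\le\tilde\omega\le C,\quad\int_0^\infty\tilde\omega\,ds\le C .
\end{equation}
Indeed, fix $\eta$ small. While $s\ge1$ and $\phi(s)\le\eta$, we may take $\tilde\omega=\omega(\phi)$ by \eqref{uphi}. When $\phi(s)\ge1-\eta$, Theorem~\ref{thA} shows that both values of $u$ are close to $1$, so that $c\le0$. The remaining times form a set of bounded length.

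\begin{lemma}\label{diff}
We have $|v|\lesssim\jx^{-1}w$. Moreover, for each $L$, for $R$ large and $t\le L\ln R$,
$$
|v(t,x_0)|\le CR^{-1}\phi(t),\qquad\|J_R*v(t)\|\le CR^{-1}\phi(t)\big(\rho^{-\beta/2}+R^{-\beta/8}\big).
$$
\end{lemma}

\begin{proof}
Assume that $|v|\lesssim\jx^{-\nu}w$ for some $\nu\in[0,1]$. This is true for $\nu=0$. Let $\nu'=\min\{1,\nu+\beta/4\}$.

For $y\in\cB$, the part of $J_R*v(t,y)$ that comes from $\{|z|\ge R/2\}$ is $\lesssim R^{-\nu-\beta/2}\phi$. Call $I$ the other part. If $R\le\rho$, then $1\lesssim\phi$ and $|I|\lesssim R^{-\nu-\beta}\phi$. If $R\ge\rho$, we use $\int v=0$ to write
$$
I=\int_{|z|<R/2}\{J(y-z)-J(y)\}\,v\,dz-J(y)\int_{|z|\ge R/2}v\,dz .
$$
Hence, by \eqref{wsize},
$$
|I|\le CR^{-N-\nu'}\int|z|^{\nu'}|v|\,dz\lesssim R^{-N-\nu'}\rho^{n+\nu'-\nu}\lesssim R^{-\nu'}\rho^{-3\beta/4}\phi .
$$
For $t\le L\ln R$ we have $\rho^\theta\le R^{\theta L/N}$. So, in both cases,
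$$
\|J_R*v(t)\|\le CR^{-\nu'}\phi(t)\big(\rho^{-\beta/2}+R^{-\beta/8}\big).
$$
Also $\|v(0)\|\le CR^{-1}\phi(0)$. By \eqref{pot} and Lemma~\ref{loc}~b), $|v(t,x_0)|\le CR^{-\nu'}\phi(t)$ for $t\le L\ln R$.

At all the points not covered by this bound we have $\jx\le C\rho^{N/L}$, and there $|v|\le Cw\le C\rho^{N/L}\jx^{-\nu'}w$. Since $L$ is arbitrary, $|v|\lesssim\jx^{-\nu'}w$. After finitely many steps we reach $\nu'=1$.
\end{proof}

Taking $\cI x=-x$, we see that $m_1(t)=\frac12\int z\,(u(t,z)-u(t,-z))\,dz$ exists and that
\begin{equation}\label{m1}
|m_1(t)|\lesssim\rho^n .
\end{equation}
Thus $x_*$ is well defined by \eqref{center}. Shifting the ball in \eqref{center} by a fixed vector changes the integral by $O(\Lambda^{-\beta})$. So the first moment of $u(t,Ox+y_0)$ is $O^T(m_1-my_0)$, for any $y_0$. In particular $x_*$ moves with the datum under translations, and we assume from now on that $x_*=0$. Then
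\begin{equation}\label{dipole}
\int_0^\infty e^{-s}\int z\,v(s,z)\,dz\,ds=MO^Ty_0 .
\end{equation}

\begin{proposition}\label{ahead2}
If $u_0=o(|x|^{-N-1})$, then for $\eta$ small,
$$
\limsup_{t\to+\infty}\ \sup_{\cI}\ \sup_{\{w\le\eta\}}\Big|\frac{|x|\,v(t,x)}{w(t,x)}-N\kappa_0M\big(|\cI x|-|x|\big)\Big|\le C\eps(\eta).
$$
\end{proposition}

\begin{proof}
We apply Lemma~\ref{loc}~a) as in Proposition~\ref{ahead}. The initial term is $o(1/R)$. By Lemma~\ref{diff}, the potential term is at most $(C\eps(\eta)+o(1))/R$. By the same lemma, the long jumps at times $s\ge s_0$ contribute at most $(C\rho(s_0)^{-\beta/2}+o(1))/R$.

For $s\le s_0$ we have $|v(s,z)|\le C(s_0)\langle z\rangle^{-N-1}$. The formula for $I$ in the previous proof then gives, uniformly in $y\in\cB$,
$$
J_R*v(s,y)=-\nabla J(x_0)\cdot\int z\,v(s,z)\,dz+o(R^{-N-1}).
$$
Here $-\nabla J(x_0)=N\kappa_0R^{-N-2}x_0$. Moreover $R^N\phi(s)\to e^s$ and $\Pi_{t-s}1\to1$. We let $s_0\to\infty$ and use \eqref{dipole}. It remains to note that
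\begin{equation}\label{geom}
|\cI x|-|x|=\frac{x}{|x|}\cdot O^Ty_0+O(1/|x|).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
By Theorem~\ref{thA}, for $t$ large, $\Sigma_\lambda(t)$ is contained in an annulus $\{\lambda_0\le w\le\lambda_1\}$ with fixed $0<\lambda_0<\lambda_1<1$. Fix $\epsilon\in(0,1/2)$. We claim that, for $t$ large and $x_0$ in this annulus,
\begin{equation}\label{mono}
\epsilon\le|x'|-|x_0|\le2\epsilon\quad\Longrightarrow\quad u(t,x')<u(t,x_0).
\end{equation}

Choose $O$ sending the direction of $x_0$ to that of $x'$, and let $y_0=x'-Ox_0$. Then $|y_0|\le1$ and $\cI x_0=x'$. By \eqref{geom}, $|\cI y|-|y|\ge\epsilon/2$ in $\cB$. Take $\eta$ so small that the bound in Proposition~\ref{ahead2} is less than $N\kappa_0M\epsilon/4$. Fix $\tau>0$ with $S_{-\tau}(\lambda_1)\le\eta/2$. The proposition gives $v(t-\tau,\cdot)\ge1/(CR)$ in $\cB$, and so $T_\tau v_+(t-\tau)(x_0)\ge1/(CR)$.

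On the other hand, $v_-(t-\tau)$ vanishes in $\cB$, and $R\lesssim\rho\lesssim R$. By \eqref{P2} and Lemma~\ref{diff},
$$
T_\tau v_-(t-\tau)(x_0)\le CR^{-3\beta/4}\sup_{|z|\ge R/2}|v|+CR^{-N}\int_{|z|<R/2}|v|\lesssim R^{-1-3\beta/4}.
$$
Therefore
$$
v(t,x_0)\ge e^{-C\tau}T_\tau v_+(t-\tau)(x_0)-e^{C\tau}T_\tau v_-(t-\tau)(x_0)>0
$$
for $t$ large. This is \eqref{mono}.

Suppose that $x,x'\in\Sigma_\lambda(t)$ and $|x'|\ge|x|+\epsilon$. Join them by a chain of points whose moduli increase by steps in $[\epsilon,2\epsilon]$. Then \eqref{mono} gives $\lambda<\lambda$, which is absurd. So the oscillation of $|x|$ on $\Sigma_\lambda(t)$ tends to $0$. Finally, $u(t,\cdot)$ is continuous, close to $1$ at the origin, and vanishes at infinity. Hence every ray from the origin meets $\Sigma_\lambda(t)$, and the theorem follows.
\end{proof}

\section{Level set expansions when $A=(-\Delta)^\alpha$}

We now assume that $f$ is smooth, and we replace its extension by a smooth one on $\R$ with bounded derivatives. We keep $x_*=0$. The translation needed for this changes $q_1$ by $O(\jx^{-1})$, which affects \eqref{expansion} only by $O(e^{-\delta t})$. Let $\xi=x/\rho$ and $r=|\xi|$. Recall that $K\beta\le1<(K+1)\beta$, and fix
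$$
1<\gamma<\min\{(K+1)\beta,2\},\qquad0<\mu<\min\{\beta,1,N|f'(1)|\}.
$$
Note that $\gamma<1+\beta\le N$.

\subsection{An approximate solution}

Let $H:[0,\infty)\to[0,1)$ be the inverse of the map $a\mapsto a\exp\int_0^a(1/f(s)-1/s)\,ds$. It is smooth, $zH'(z)=f(H(z))$, and $H'(0)=1$. The leading profile is
$$
U_0=H(M\kappa_0r^{-N}),\qquad\text{for which}\quad r\partial_rU_0=-Nf(U_0).
$$
Both $1-U_0$ and $f(U_0)$ are comparable to $r^{N|f'(1)|}$ near $r=0$, and $f(U_0)\sim M\kappa_0r^{-N}$ at infinity. The function $t\mapsto U_0(x/\rho(t))$ solves $\phi'=f(\phi)$, and for $|x|\ge1$ it is a bounded time shift of $w(t,x)$.

For $k\ge0$, let $\cS_k$ be the space of radial $U\in C^\infty(\R^n\setminus\{0\})$ such that, for all $i\ge0$,
$$
|D^iU|\le C_i\,r^{\mu-k\beta-i}\ \text{ for }r\le1,\qquad|D^iU|\le C_i\,r^{-N-\gamma-i}\ \text{ for }r\ge1 .
$$
These spaces increase with $k$, and $\cS_K\subset L^1$. For $j\ge-1$, let
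$$
\psi_j=(-A)^{j+1}G .
$$
For $j\ge0$, $\psi_j$ is smooth and radial, with zero integral. It is the convolution of $G$ with the homogeneous distribution of symbol $(-1)^{j+1}|k|^{(j+1)\beta}$. Away from the origin this distribution equals $\kappa_jr^{-N-j\beta}$, with $\kappa_j$ as in \eqref{kappa}. Hence
\begin{equation}\label{psi}
\psi_j=\kappa_jr^{-N-j\beta}+O(r^{-N-j\beta-2})\quad\text{as }r\to\infty,
\end{equation}
and this may be differentiated any number of times. In particular,
$$
G,\ \psi_{K+1}\in\cS_1,\qquad U_0-M\psi_0\in\cS_0+\R G .
$$

\begin{lemma}\label{symb}
Let $\cL=\frac1Nr\partial_r+f'(U_0)$.

{\rm a)} If $0\le k\le K$ and $U\in\cS_k+\R G$, then $-AU-(\int U)\psi_0\in\cS_{k+1}$.

{\rm b)} If $1\le k\le K$, then $\cL+k\beta/N$ is a bijection of $\cS_k$.

{\rm c)} If $j\ge0$, then $(\cL+j\beta/N)\psi_j\in\cS_1$.
\end{lemma}

\begin{proof}
a) The case $U=G$ is trivial, so let $U\in\cS_k$. Given $\xi\neq0$, take a cutoff $\zeta$ at scale $r$, equal to $1$ on $B_{r/4}(\xi)$ and supported in $B_{r/2}(\xi)$. By scaling, $|D^iA(\zeta U)(\xi)|$ is at most $Cr^{\mu-(k+1)\beta-i}$ if $r\le1$, and at most $Cr^{-N-\gamma-\beta-i}$ if $r\ge1$. Next,
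$$
-D^iA\big((1-\zeta)U\big)(\xi)=\int D^iJ(\xi-y)\,(1-\zeta)U(y)\,dy .
$$
If $r\le1$, this is bounded by $C\int(r+|y|)^{-N-i}|U|\,dy\le Cr^{\mu-(k+1)\beta-i}$, because $-n<\mu-k\beta<\beta$. If $r\ge1$, we expand $D^iJ(\xi-y)$ to first order in $\{|y|<r/2\}$, where the linear term integrates to zero. We obtain $D^iJ(\xi)\int U$, with an error at most $Cr^{-N-\gamma-i}\int|y|^\gamma|U|\,dy$. The last integral is finite, and \eqref{psi} gives a).

b) We have $\cL(f(U_0)Z)=\frac1Nf(U_0)\,r\partial_rZ$. So the kernel of $\cL+k\beta/N$ is spanned by $r^{-k\beta}f(U_0)$, which is not in $\cS_k$ since $k\beta<\gamma$. For $F\in\cS_k$, the equation $-(\cL+k\beta/N)U=F$ is solved by
$$
U(r)=Nr^{-k\beta}f(U_0(r))\int_r^\infty\frac{F(s)}{f(U_0(s))}\,s^{k\beta-1}\,ds .
$$
This is $O(r^{-N-\gamma})$ at infinity because $k\beta<\gamma$. It is $O(r^{\mu-k\beta})$ at $0$ because $\mu<N|f'(1)|$. The bounds on the derivatives follow from the equation.

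c) This follows from \eqref{psi} and $f'(U_0)-1=O(r^{-N})$.
\end{proof}

The free constants in the construction will be fixed by the polynomials
$$
Q_j(t)=\int_0^\infty\frac{(t-s)^j}{j!}\,e^{-s}m(s)\,ds,\qquad\text{for which}\quad Q_0=M,\quad Q_j'=Q_{j-1}.
$$

\begin{proposition}\label{approx}
There exist a smooth function $W(t,x)$, radial in $x$, and functions $U_k(t,r)$, $1\le k\le K$, smooth for $r>0$ and polynomial in $t$ of degree at most $k$, with the following properties.

{\rm i)} $|W-U_0|\lesssim\rho^{-\mu}w$. Moreover $W=\sum_{k=0}^K\rho^{-k\beta}U_k+O(\rho^{-\gamma})$ as $t\to\infty$, for $r$ in compact subsets of $(0,\infty)$.

{\rm ii)} The residual $E=W_t+AW-f(W)$ satisfies $|E|\lesssim\jx^{-\gamma}w$.

{\rm iii)} Let $a_{-1}(t)=\int W\,dx$. There are functions $a_0,\dots,a_K$ such that $a_j'=a_j+a_{j-1}$, $\ e^{-t}a_j-Q_j\to0$ as $t\to\infty$, and
$$
W(0,x)=\sum_{j=0}^Ka_j(0)\psi_j(x)+O(\jx^{-N-\gamma}).
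$$
\end{proposition}

\begin{proof}
\emph{Step 1: the profiles.} We define inductively
$$
U_k=\sum_{j=0}^Ka_{k,j}(t)\psi_j+\tilde U_k(t,\cdot),\qquad a_{k,-1}=\int U_k\,d\xi=\int\tilde U_k\,d\xi .
$$
For $k=0$ we take $a_{0,0}=M$ and $a_{0,j}=0$ for $j\ge1$, so that $\tilde U_0\in\cS_0+\R G$. For $k\ge1$ and $0\le j\le K$, we let $a_{k,j}$ be a polynomial solution of
\begin{equation}\label{rec}
a_{k,j}'+(j-k)\tfrac\beta N\,a_{k,j}=a_{k-1,j-1}.
\end{equation}
It is unique if $j\ne k$, and it vanishes if $j>k$. If $j=k$ we choose $a_{k,k}=Q_k$.

For $1\le k\le K$ we require that
\begin{equation}\label{Uk}
\big(\partial_t-k\beta/N-\cL\big)U_k+AU_{k-1}=F_k,
\end{equation}
where $F_k$ is the coefficient of $h^k$ in the Taylor expansion of $f(U_0+hU_1+\dots+h^{k-1}U_{k-1})$ at $h=0$. It is a combination of products $f^{(i)}(U_0)U_{k_1}\cdots U_{k_i}$, with $i\ge2$, $k_l\ge1$, and $\sum k_l=k$. So it is a polynomial of degree at most $k$ with coefficients in $\cS_k$.

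By \eqref{rec}, the identity $-A\psi_j=\psi_{j+1}$, and parts a) and c) of Lemma~\ref{symb}, the terms in $\psi_0,\dots,\psi_K$ cancel in \eqref{Uk}. The equation then says that $(\partial_t-k\beta/N-\cL)\tilde U_k$ equals a given polynomial of degree at most $k$ with coefficients in $\cS_k$. By Lemma~\ref{symb}~b) it has a solution of the same kind, found by starting from the top coefficient.

For $k>K$ we take $\tilde U_k=0$. The same cancellation shows that the left side of \eqref{Uk} is then a polynomial with coefficients in $\cS_{K+1}$. By \eqref{rec}, $a_{k,j}=0$ when $k-j\ge K+2$. Thus $U_k=0$ for $k\ge2K+2$.

\emph{Step 2: the residual.} Let $W^\sharp=\sum_k\rho^{-k\beta}U_k(t,x/\rho)$. For $x\ne0$,
$$
W^\sharp_t+AW^\sharp=f(U_0)+f'(U_0)(W^\sharp-U_0)+\sum_{k=1}^K\rho^{-k\beta}F_k+\sum_{k=K+1}^{2K+2}\rho^{-k\beta}Z_k,
$$
where the $Z_k$ are polynomials in $t$ with coefficients in $\cS_{K+1}$. For $k\ge1$ we have
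$$
|\rho^{-k\beta}U_k|\lesssim\rho^{-k\beta}r^{-N}\ \text{ if }r\ge1,\qquad
|\rho^{-k\beta}U_k|\lesssim|x|^{-\min\{k,K+1\}\beta}\,r^\mu\ \text{ if }r\le1 .
$$
Expand $f(W^\sharp)$ at $U_0$ to order $K+1$. Each term that is left over has at least two such factors, with total index at least $K+1$. So the residual of $W^\sharp$ is $\lesssim\rho^{-(K+1)\beta}r^{-N-\gamma}$ for $r\ge1$, and $\lesssim|x|^{-(K+1)\beta}$ for $1\le|x|\le\rho$. Hence $W^\sharp$ satisfies i) and ii) in $\{|x|\ge1\}$. Also $\int_{B_2}|W^\sharp-1|\,dx\lesssim\rho^{-\mu}$, and the same bound holds for $W^\sharp_t$.

We remove the singularity at the origin without changing the mass. Let $\chi\ge0$ be a radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$, and put
$$
W=(1-\chi)W^\sharp+\chi\,\frac{\int\chi W^\sharp\,dx}{\int\chi\,dx}.
$$
Then $W$ and its derivatives are $\lesssim1$ in $B_4$, so $|E|\lesssim1$ in $B_3$. The function $W-W^\sharp$ is radial, is supported in $B_2$, and has zero integral. Hence $|A(W-W^\sharp)|\lesssim|x|^{-N-2}$ for $|x|\ge3$. This proves i) and ii).

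\emph{Step 3: the tail.} For $-1\le j\le K$ put $a_j=e^t\sum_k\rho^{(j-k)\beta}a_{k,j}$. Then $a_{-1}=\int W^\sharp=\int W$, and \eqref{rec} gives $a_j'=a_j+a_{j-1}$ for $j\ge0$. Since $a_{k,j}=0$ for $k<j$ and $a_{j,j}=Q_j$, we have $e^{-t}a_j-Q_j\to0$. The formula for $W(0,\cdot)$ holds because $\rho(0)=1$.
\end{proof}

\subsection{Bounds on the error}

Let now $v=u-W$. Then $v_t+Av=cv-E$, where $c$ is the mean value of $f'$ between $W$ and $u$. We have $|c-1|\lesssim w$. We will show that, for every $\nu<1$,
\begin{equation}\label{Hnu}
|v|\lesssim\min\{\jx,\rho\}^{-\nu}\,w .
\end{equation}
This is clear for $\nu=0$. The next lemma improves the estimate far ahead of the front.

\begin{lemma}\label{far}
If \eqref{Hnu} holds for some $\nu\in[0,1)$, then for $r\ge2$,
$$
\big|v(t,x)-e^t|x|^{-N-1}T_tq_1(x)\big|\lesssim\rho^{-\nu}\big(r^{-\gamma}+\rho^{-\beta}\big)\,r^{-N}.
$$
\end{lemma}

\begin{proof}
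We have $v_t+Av-v=h$, where $h=(c-1)v-E$. By \eqref{Hnu} and Proposition~\ref{approx},
\begin{equation}\label{hbound}
|h|\lesssim\rho^{N+\gamma-\nu}|x|^{-N-\gamma}\ \text{ for }|x|\ge\rho,\qquad\int\jx^\gamma|h|\,dx\lesssim\rho^{n+\gamma-\nu}.
\end{equation}

\emph{Step 1: the multipoles.} Define $b_{-1}=\int v\,dx$, and
$$
b_j=\int_0^te^{t-s}\frac{(t-s)^j}{j!}m(s)\,ds-a_j\quad(0\le j\le K),\qquad d=\int_0^te^{t-s}m_1(s)\,ds .
$$
Then $b_j'=b_j+b_{j-1}$ for $j\ge0$, and $d'=d+m_1$. Moreover,
$$
b_{-1}'=b_{-1}+\int h\,dx,\qquad m_1'=m_1+\int x\,h\,dx .
$$
The first identity follows by integrating Duhamel's formula for $v$. For the second, test that formula against $\zeta_\Lambda=x\chi(x/\Lambda)$ and let $\Lambda\to\infty$. The functions $T_\tau\zeta_\Lambda$ are odd, so the radial function $W$ drops out. Their gradients are bounded and tend to the identity, so $|T_\tau\zeta_\Lambda|\le C|x|$ and $T_\tau\zeta_\Lambda\to x$. Dominated convergence applies.

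By \eqref{Hnu}, $|b_{-1}|\lesssim\rho^{n-\nu}$. By Proposition~\ref{approx}~iii), $e^{-t}b_j\to0$, so that $b_j=-\int_t^\infty e^{t-s}b_{j-1}\,ds$ for $j\ge0$. Since $x_*=0$, also $d=-\int_t^\infty e^{t-s}m_1\,ds$. With \eqref{m1} we get
$$
|b_j|\lesssim\rho^{n-\nu}\quad(-1\le j\le K),\qquad|m_1|+|d|\lesssim\rho^n .
$$
Therefore the function
$$
\mathcal M(t,x)=\sum_{j=-1}^Kb_j(t)\psi_j(x)-m_1(t)\cdot\nabla G(x)-d(t)\cdot\nabla\psi_0(x)
$$
satisfies $|\mathcal M|\lesssim\rho^{n-\nu}|x|^{-N}=\rho^{-\nu-\beta}r^{-N}$ for $r\ge2$.

\emph{Step 2: the remainder.} The function $Y=v-\mathcal M$ solves $Y_t+AY-Y=h^\circ$, where
$$
h^\circ=h-\Big(\int h\Big)G+\Big(\int xh\Big)\cdot\nabla G+b_K\psi_{K+1}-d\cdot\nabla\psi_1 .
$$
Since $\psi_{K+1}$ and $\nabla\psi_1$ are $O(\jx^{-N-\gamma})$, the function $h^\circ$ also satisfies \eqref{hbound}. By Proposition~\ref{approx}~iii), $Y(0)=u_0+O(\jx^{-N-\gamma})$. Thus $\int|x|^\gamma|Y(0)|<\infty$, because $\gamma<1+\beta$. By construction, $Y(0)$ and each $h^\circ(s)$ have zero mass and zero first moment.

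Recall that $|D^ip(\tau,x)|\le C\tau|x|^{-N-i}$ for $i\le2$. This follows from \eqref{P2} and the classical identity $\nabla p^{(n)}=-2\pi x\,p^{(n+2)}$ between the kernels in dimensions $n$ and $n+2$. Let $g$ have zero mass and zero first moment. We may then subtract $p(\tau,x)-y\cdot\nabla p(\tau,x)$ from $p(\tau,x-y)$ in the formula for $T_\tau g(x)$. Since $1<\gamma<2$, we find
$$
\Big|T_\tau g(x)-\int_{|y|>|x|/2}p(\tau,x-y)g(y)\,dy\Big|\le C\tau|x|^{-N-\gamma}\int|y|^\gamma|g|\,dy .
$$
For $r\ge2$, taking $g=h^\circ(s)$ gives
$$
\int_0^te^{t-s}|T_{t-s}h^\circ(s)|(x)\,ds\lesssim|x|^{-N-\gamma}\int_0^te^{t-s}\rho(s)^{N+\gamma-\nu}ds\lesssim\rho^{-\nu}r^{-N-\gamma}.
$$
Taking $g=Y(0)$, and writing $u_0=|y|^{-N-1}q_1$, gives
\begin{align*}
\big|T_tY(0)-|x|^{-N-1}T_tq_1\big|&\lesssim|x|^{-N-\gamma}+|x|^{-N-1}\int p(t,y)\min\Big\{1,\frac{|y|}{|x|}\Big\}dy\\
&\lesssim|x|^{-N-\gamma}.
\end{align*}
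In the last step we bounded the minimum by $(|y|/|x|)^{\gamma-1}$ and used $\gamma-1<\beta$. Since $e^t|x|^{-N-\gamma}\le\rho^{-\nu}r^{-N-\gamma}$, Duhamel's formula for $Y$ ends the proof.
\end{proof}

We carry this gain to the front by localization. Let $\delta_0=(\gamma-1)\beta/8$. Given $x_0$, define $t_1$ by $\rho(t_1)=R^{1-\beta/8}$.

\begin{lemma}\label{boot}
Estimate \eqref{Hnu} holds for every $\nu\in[0,1)$. Moreover, for each such $\nu$ and each $L$, for $R$ large and $t_1\le t\le L\ln R$,
\begin{gather}
\big\|v(t_1)-e^{t_1}|x|^{-N-1}T_{t_1}q_1\big\|\lesssim R^{-\nu-\delta_0}\phi(t_1),\label{e1}\\
\|E(t)\|+\|J_R*v(t)\|\lesssim R^{-\nu-\delta_0}\phi(t),\label{e2}\\
\|v(t)\|\lesssim(R^{-1}+R^{-\nu-\delta_0})\,\phi(t).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Assume \eqref{Hnu} for some $\nu<1$. We will use that $(1-\beta/8)(\nu+\beta/2)\ge\nu+\beta/4\ge\nu+\delta_0$.

At time $t_1$, in $\cB$, $r$ is comparable to $R^{\beta/8}$. Hence
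$$
\rho^{-\nu}r^{-\gamma}\le CR^{-\nu}r^{\nu-\gamma}\le CR^{-\nu-\delta_0},\qquad\rho^{-\nu-\beta}\le R^{-\nu-\delta_0},
$$
and \eqref{e1} follows from Lemma~\ref{far}.

For $t\ge t_1$ let $R_*=\min\{R,\rho\}\ge R^{1-\beta/8}$. Splitting at $|z|=R/2$ and using \eqref{Hnu} and \eqref{wsize},
$$
\|J_R*v\|\lesssim R^{-\beta/2}R_*^{-\nu}\phi+R^{-N}R_*^{n-\nu}\lesssim R_*^{-\nu-\beta/2}\phi\le R^{-\nu-\delta_0}\phi .
$$
Since $\|E\|\lesssim R^{-\gamma}\phi$ and $\gamma>1+\delta_0$, this proves \eqref{e2}.

By Proposition~\ref{approx}~i), the argument for \eqref{pot} applies to the present potential $c$ for times $s\ge t_1$, after enlarging $C_0$. Lemma~\ref{loc}~b), with $\varphi=\phi$, then gives \eqref{e3} at the point $x_0$. The argument is unaffected by a bounded change of $t_1$, so the bound holds throughout $\cB$.

Let $\nu'=\min\{1,\nu+\delta_0\}$. By \eqref{e3}, estimate \eqref{Hnu} holds with exponent $\nu'$ for $t_1\le t\le L\ln R$. For $t\le t_1$ we have $r\ge R^{\beta/8}\ge\rho^{\beta/8}$, so Lemma~\ref{far} gives $|v|\lesssim(R^{-1}+\rho^{-\nu-\beta/8})\phi\lesssim\rho^{-\nu'}\phi$. In the remaining region $\jx\le C\rho^{N/L}$, and we conclude as in Lemma~\ref{diff}. So \eqref{Hnu} holds with exponent $\nu'$. Finitely many steps cover all $\nu<1$.
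\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
By Corollary~\ref{corA}, $r$ stays in a compact subset of $(0,\infty)$ on $\Sigma_\lambda(t)$. So let $R=|x_0|$ be comparable to $\rho(t)$. We apply Lemma~\ref{loc}~a) on $[t_1,t]$ with
$$
\varphi(s)=f\big(U_0(R/\rho(s))\big),\qquad\text{for which}\quad\varphi'/\varphi=f'\big(U_0(R/\rho(s))\big).
$$
On this interval $\varphi$ is comparable to $\phi$. We use Lemma~\ref{boot} with $\nu=1-\delta_0/2$. In $[t_1,t]\times\cB$ we have
$$
|c-\varphi'/\varphi|\le C\big(|v|+|W-U_0|+R^{-1/4}\big)\le CR^{-\delta}.
$$
By \eqref{e2} and \eqref{e3}, the integral in Lemma~\ref{loc}~a) is therefore $O(R^{-1-\delta})$. Next, $\varphi(t_1)=M\kappa_0e^{t_1}R^{-N}(1+O(R^{-\delta}))$, and so \eqref{e1} gives
$$
\frac{v(t_1)}{\varphi(t_1)}=\frac{T_{t_1}q_1}{M\kappa_0R}+O(R^{-1-\delta})\quad\text{in }\cB .
$$
By \eqref{PiT}, $\Pi_{t-t_1}T_{t_1}q_1=T_tq_1(x_0)+O(R^{-\delta})$. We have thus proved that, for $r$ in compact subsets of $(0,\infty)$,
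\begin{equation}\label{final}
u(t,x)=\sum_{k=0}^K\rho^{-k\beta}U_k(t,r)+\frac{f(U_0(r))}{M\kappa_0|x|}\,T_tq_1(x)+O(\rho^{-1-\delta}).
\end{equation}

Each $\rho^{-k\beta}U_k$ is a homogeneous polynomial of degree $k$ in the two small parameters $\rho^{-\beta}$ and $t\rho^{-\beta}$, and $U_0'<0$. By the implicit function theorem and Taylor's formula, the sum in \eqref{final} takes the value $\lambda$ at a unique point of the compact set, namely
$$
r_\lambda(t)=\sum_{k=0}^KP_k(t)\rho^{-k\beta}+O(\rho^{-\gamma}),\qquad\deg P_k\le k .
$$
Here $U_0(P_0)=\lambda$, which is the stated formula for $P_0$.

If $x\in\Sigma_\lambda(t)$, then \eqref{final} first gives $r=r_\lambda+O(1/\rho)$. Near $r_\lambda$, the derivative of the sum with respect to $|x|$ is $-Nf(\lambda)|x|^{-1}(1+O(\rho^{-\delta}))$. Using \eqref{final} again,
$$
|x|=\rho\,r_\lambda(t)+\frac{T_tq_1(x)}{NM\kappa_0}+O(\rho^{-\delta}).
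$$
This is \eqref{expansion}.

Finally, let $\alpha\le1/2$, so that $K\ge1$. Then
\begin{equation}\label{P1formula}
P_1=\frac{P_0\,U_1(t,P_0)}{Nf(\lambda)} .
\end{equation}
Since $F_1=0$, \eqref{Uk} shows that $\partial_tU_1$ lies in the kernel of $\cL+\beta/N$. So it is a multiple of $r^{-\beta}f(U_0)$. Also $\partial_tU_1-M\psi_1\in\cS_1$, because $a_{1,1}=Q_1$ and $a_{1,0}$ is constant. Comparing the tails, $\partial_tU_1=(\kappa_1/\kappa_0)\,r^{-\beta}f(U_0)$. This gives the formula for $P_1'$.
\end{proof}

\begin{proof}[Proof of \eqref{half}]
Here $N=2$, $\kappa_0=1/\pi$, and $U_0=b^2/(b^2+r^2)$ with $b^2=M/\pi$. This is a multiple of the Poisson kernel, and $AU_0=U_0(2U_0-1)/b$. Since $\cL U_0=-U_0^2$, the function $-2U_0/b$ solves \eqref{Uk} with $k=1$. As $\kappa_1=0$, $U_1$ does not depend on $t$ and has no term in $r^{-3}$ at infinity. The same is true of $-2U_0/b$, whereas $r^{-1}f(U_0)\sim b^2r^{-3}$. Hence $U_1=-2U_0/b$. Now $P_0=b\sqrt{(1-\lambda)/\lambda}$, and \eqref{P1formula} gives $P_1=-1/\sqrt{\lambda(1-\lambda)}$.
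\end{proof}

\end{document}
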